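\documentclass[12pt,a4paper,oneside]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{prob}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\lin}{lin}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Invariant quadratic forms on irreducible modules of classical groups: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\hrule

\begin{abstract}
Let $G$ be a simple algebraic group of classical type over an algebraically closed field of characteristic two. Korhonen determined which irreducible $G$-modules with fundamental highest weight carry a non-degenerate invariant quadratic form, and did the same for the highest weights $\omega_r+\omega_s$ in type $A_l$. His proof depends on composition factors of Weyl modules, first cohomology groups and modular branching rules.

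We give a short proof which uses none of these. Types $A$, $C$ and $D$ reduce simultaneously to one question about translation invariant polynomials over $\F_2$, and this question is answered by averaging over $3$-cycles. The theorem of Gow and Quill on the modules $D^{(n-s,s)}$ of the symmetric group follows from the same computation.
\end{abstract}

\tableofcontents

\section{Introduction}

\noindent Let $G$ be a simple algebraic group over an algebraically closed field $K$ of characteristic two, and let $L(\lambda)$ be a nontrivial irreducible $G$-module with highest weight $\lambda$.

If $L(\lambda)$ is self-dual, then $G$ preserves a symplectic form on it \cite{Fong}. To locate the image of $G$ among the subgroups of the classical groups, one also has to know whether $L(\lambda)$ is \emph{orthogonal}, that is, whether $G$ preserves a non-degenerate quadratic form on it.

\begin{prob}\label{problem}
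For which $\lambda$ is $L(\lambda)$ orthogonal?
\end{prob}

No general answer is known; see \cite{SinWillems} and \cite{GN} for background. The main result of Korhonen's paper \cite{Korhonen} answers the question for two families of weights, and our purpose is to give a simpler proof of that result. To state it, call a pair $(n,s)$ of positive integers \emph{special} if
$$s \in \{1,2,4,8,\ldots\} \qquad\text{and}\qquad \left\lfloor \frac{n+1}{s}\right\rfloor \equiv 3 \pmod 4.$$
In the notation of \cite{Korhonen}, this says that $s=2^i$ and $n+1\equiv 2^{i+1}+2^i+t \pmod{2^{i+2}}$ with $0\le t<2^i$.

\begin{theorem}[{\cite[Section 4]{Korhonen}}]\label{thm:fund}
Let $G$ be simply connected of type $A_l$ $(l\ge1)$, $B_l$ $(l\ge2)$, $C_l$ $(l\ge2)$ or $D_l$ $(l\ge4)$. A self-dual module $L(\omega_r)$, $1\le r\le l$, fails to be orthogonal in exactly the following cases:
\begin{enumerate}[\normalfont (i)]
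\item $r=1$, and the type is $A_1$, $B_l$ or $C_l$;
\item $r=2s$ with $(l,s)$ special, and the type is $B_l$, $C_l$, or $D_l$ with $l\ge6$.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Section 5]{Korhonen}}]\label{thm:A}
Let $G=\SL_n$ and $1\le r<s\le n-1$. Then $L(\omega_r+\omega_s)$ is orthogonal if and only if $r+s=n$ and $(n,r)$ is not special.
\end{theorem}

Type $A_1$ is missing from case (i) as stated in \cite{Korhonen}. It has to be included, because $\SL_2=\Sp_2$.

The proof in \cite{Korhonen} treats types $C$ and $A$ separately. For each of them it uses the composition factors of the Weyl modules (Premet and Suprunenko \cite{PS}, and Adamovich), the groups $\operatorname{H}^1(G,L(\lambda))$ (Kleshchev and Sheth \cite{KS}), and the branching rules of Baranov and Suprunenko \cite{BSC}, \cite{BSA}. Type $D$ is then deduced from type $C$ with the help of irreducibility theorems of Seitz and Curtis.

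Our approach needs only basic highest weight theory and, for type $B$, the exceptional isogeny. Orthogonality can be tested on a zero weight space (Section \ref{sec:forms}). The groups $\SL_n<\SO_{2n}<\Sp_{2n}$ all lead to the same zero weight space, namely the space of square-free forms of degree $s$ in $x_1,\ldots,x_n$ which are invariant under $x_i\mapsto x_i+t$ (Section \ref{sec:wedge}). The new step is the treatment of this space in Section \ref{sec:poly}. We show that three variables $x,y,z$ can be traded for the two variables $x+y+z$ and $xy+yz+zx$, which are the sum and the carry in the binary addition of three bits. After this has been done as often as possible, the answer can be read off. When $s$ is a power of two, there remain $\lfloor (n+1)/s\rfloor-1$ variables of degree $s$, which explains the definition of a special pair.

The surrounding ideas are known, although we prove what we use. Lemma \ref{lem:criterion} is a version of the criterion of Garibaldi and Nakano \cite[Theorem 9.5, Proposition 10.1]{GN}. As in \cite{GN} and \cite{Korhonen}, we work in exterior powers and obtain a quadratic form by halving a form in characteristic zero. The substitution in Section \ref{sec:poly} was suggested by the isomorphism $L(3)\cong L(1)\otimes L(2)$ for $\SL_2$, a small case of Donkin's tensor product formula for tilting modules \cite{Donkin}; compare also the idempotents of \cite{BLS}. Finally, the statement of Proposition \ref{prop:poly} is, for $n>2s$, equivalent to a theorem of Gow and Quill \cite{GowQuill}, whose relation to type $C$ was observed in \cite[Section 7.1]{Korhonen}. We do not use that theorem, but derive it in Section \ref{sec:sym}.

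\section*{Notation and terminology}

\noindent The field $K$ is always algebraically closed of characteristic two, and modules are rational and finite-dimensional. Weights are taken with respect to a maximal torus $T$ of $G$, and $W_\mu$ is the $\mu$-weight space of a module $W$. The fundamental weights $\omega_i$ are numbered as in Bourbaki.

We use the following standard facts \cite[II.2]{Jantzen}. The module $L(\lambda)$ is self-dual precisely when $-\lambda$ is conjugate to $\lambda$ under the Weyl group. A module $W$ generated by a maximal vector of weight $\lambda$ has a unique maximal submodule $N$, and we have $N_\lambda=0$ and $W/N\cong L(\lambda)$.

The \emph{polarization} of a quadratic form $Q$ is $b(v,w)=Q(v+w)-Q(v)-Q(w)$, and $Q$ is \emph{non-degenerate} if it vanishes on no nonzero vector in the radical of $b$. For a subspace $U$ of a space with a symmetric bilinear form, we write $\rad U=U\cap U^\perp$. Two immediate observations will be used several times.

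\begin{enumerate}[(Q1)]
\item For a $T$-invariant bilinear form, $W_\mu\perp W_\nu$ unless $\mu+\nu=0$. A $T$-invariant quadratic form vanishes on $W_\mu$ for $\mu\ne0$.
\item Two quadratic forms which have the same polarization and agree on a spanning set are equal.
\end{enumerate}

By (Q1) and (Q2), a nonzero invariant quadratic form on $L(\lambda)$, $\lambda\neq0$, has nonzero polarization, since it vanishes on the orbit of a maximal vector. Hence an orthogonal irreducible module is self-dual.

\section{Invariant forms on highest weight modules}\label{sec:forms}

\noindent In this section $\lambda$ is a nonzero dominant weight such that $L(\lambda)$ is self-dual.

\begin{lemma}\label{lem:criterion}
Let $W$ be a $G$-module generated by a maximal vector $v$ of weight $\lambda$, and let $Q$ be an invariant quadratic form on $W$ with polarization $b\neq0$. Then $L(\lambda)$ is orthogonal if and only if $Q$ vanishes on $\rad (W_0)$.
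\end{lemma}

\begin{proof}
Let $N$ be the maximal submodule of $W$. From $N_\lambda=0$ we get $N_{-\lambda}=0$, so $N$ is perpendicular to $v$ and hence to the spanning set $Gv$. Since $b\ne0$, it follows that $N$ is the radical of $b$. Thus $Q$ is additive on $N$, and by (Q1) it vanishes on $N$ if and only if it vanishes on $N_0=\rad (W_0)$.

If $Q$ vanishes on $N$, it induces a non-degenerate invariant form on $W/N$. Conversely, let $Q'$ be a non-degenerate invariant quadratic form on $W/N$, regarded as a form on $W$. By Schur's lemma its polarization is $cb$ for some $c\in K$. Both $Q'$ and $cQ$ vanish on $Gv$, so $Q'=cQ$ by (Q2). Therefore $c\ne0$ and $Q$ vanishes on $N$.
\end{proof}

Recall that if $\lambda$ is minuscule, then all weights of $L(\lambda)$ are conjugate to $\lambda$.

\begin{lemma}\label{lem:minuscule}
If $\lambda$ is minuscule and is not a rational multiple of a root, then $L(\lambda)$ is orthogonal.
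\end{lemma}

\begin{proof}
Let $b$ be a non-degenerate invariant bilinear form on $L(\lambda)$. By Schur's lemma its transpose is $cb$ with $c^2=1$, so $b$ is symmetric. Put $Q(w)=\sum b(w_\mu,w_{-\mu})$, summed over the unordered pairs $\{\mu,-\mu\}$ of weights. Since $0$ is not a weight, $Q$ has polarization $b$.

Let $g$ lie in the root subgroup for a root $\alpha$, and let $w$ have weight $\mu$. The weights occurring in $gw$ belong to $\mu+\Z\alpha$. No two of them are opposite, because $2\mu\notin\Z\alpha$. So $Q(gw)=0=Q(w)$, and $g$ preserves $Q$ by (Q2). The root subgroups generate $G$, so $Q$ is invariant.
\end{proof}

\section{Translation invariant polynomials}\label{sec:poly}

\noindent In this section polynomials have coefficients in $\F_2$. A polynomial $f$ is called \emph{square-free} if all its monomials are square-free, and $|f|$ denotes the number of its monomials. We use the bilinear form $\langle-,-\rangle$ for which the monomials are orthonormal.

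Let $S(n,s)$ be the space of square-free polynomials $f(x_1,\ldots,x_n)$ which are homogeneous of degree $s$ and satisfy
$$f(x_1+t,\ldots,x_n+t)=f(x_1,\ldots,x_n),$$
where $t$ is a further indeterminate. Our goal is the following proposition.

\begin{prop}\label{prop:poly}
Let $n\ge2s\ge2$. There is an $f\in\rad S(n,s)$ with $|f|\equiv2\pmod4$ if and only if $(n,s)$ is special.
\end{prop}

\begin{example}
The space $S(n,1)$ consists of the sums of an even number of variables. Its radical is zero for odd $n$, and is spanned by $x_1+\cdots+x_n$ for even $n$. So for $s=1$ the required $f$ exists exactly when $n\equiv2\pmod4$.
\end{example}

The proof reduces the general case to this example, at the price of allowing variables of higher degree. At the end of the section we record a spanning set for $S(n,s)$, which is needed in Section \ref{sec:wedge}.

\subsection{Carrying}

\noindent Fix $s\ge1$. Let $X$ be a finite set of variables, each of which is assigned a degree in $\{1,2,4,\ldots\}$. Let $\tau$ be the substitution $x\mapsto x+t^{\deg x}$ ($x\in X$). Denote by $M(X)$ the space of square-free polynomials in $X$ which are homogeneous of degree $s$ for this grading, and put
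$$S(X)=\{f\in M(X):\tau f=f\}.$$
For $f\in S(X)$ we have $f(1,\ldots,1)=f(0,\ldots,0)=0$, so $|f|$ is even. Let $\lin(f)$ be the number of monomials of $f$ which consist of a single variable, and define
$$q(f)=\tfrac12|f|+\lin(f) \pmod 2.$$
Counting the monomials common to $f$ and $g$ gives
$$q(f+g)=q(f)+q(g)+\langle f,g\rangle.$$
In particular $q$ is additive on $\rad S(X)$.

If $X$ consists of $n$ variables of degree $1$, then $S(X)=S(n,s)$ and $q(f)=\frac12|f|$. Indeed, $\lin(f)$ is then even, being $0$ for $s>1$ and $|f|$ for $s=1$.

\begin{lemma}\label{lem:carry}
Let $x,y,z\in X$ be distinct variables of the same degree $d<s$. Form $X'$ by replacing them with a variable $u$ of degree $d$ and a variable $v$ of degree $2d$. Then $q$ vanishes on $\rad S(X)$ if and only if it vanishes on $\rad S(X')$.
\end{lemma}

\begin{proof}
Put $Z=X\setminus\{x,y,z\}$, and let $\sigma$ permute $x,y,z$ cyclically. Let $\varphi$ be the $\F_2[Z,t]$-linear map sending $1,u,v,uv$ respectively to
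$$1,\qquad p_1=x+y+z,\qquad p_2=xy+yz+zx,\qquad p_3=xyz.$$
It takes the monomials of $M(X')$ bijectively to the $\sigma$-orbit sums of monomials of $M(X)$. The orbits have odd size, so $\varphi$ is an isometry of $M(X')$ onto the fixed space $M(X)^\sigma$. Moreover
$$\tau p_1=p_1+t^d,\qquad \tau p_2=p_2+t^{2d},\qquad \tau p_3=p_3+t^dp_2+t^{2d}p_1+t^{3d},$$
and the same formulas hold with $u,v,uv$ in place of $p_1,p_2,p_3$. Thus $\varphi$ commutes with $\tau$, and it maps $S(X')$ isometrically onto $S(X)^\sigma$.

Next we check that $q(\varphi f)=q(f)$ for $f\in S(X')$. Write
$$f=f_0+uf_1+vf_2+uvf_3,\qquad f_i\in\F_2[Z].$$
The monomial $u$ does not occur in $f$, because $d<s$. Let $\epsilon\in\{0,1\}$ be the coefficient of the monomial $v$. Then
$$|\varphi f|=|f|+2|f_1|+2|f_2|,\qquad \lin(\varphi f)=\lin(f)-\epsilon.$$
In the identity $\tau f=f$, set $t=1$ and set the variables of $Z$ equal to $0$. This turns $\tau f_i$ into $|f_i|$ modulo $2$, so the coefficients of $u$ and $v$ give
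$$|f_1|+|f_3|\equiv0,\qquad |f_2|+|f_3|\equiv\epsilon \pmod 2.$$
Hence $|f_1|+|f_2|\equiv\epsilon$, and $q(\varphi f)=q(f)$.

It remains to compare $\rad S(X)$ with $\rad (S(X)^\sigma)$. The operator $\pi=1+\sigma+\sigma^2$ is a self-adjoint projection of $S(X)$ onto $S(X)^\sigma$. So $S(X)^\sigma$ is an orthogonal direct summand of $S(X)$, and $\pi(\rad S(X))=\rad(S(X)^\sigma)$. On $\rad S(X)$ the function $q$ is additive and $\sigma$-invariant, so there $q(\pi f)=3q(f)=q(f)$. The lemma follows.
\end{proof}

\begin{lemma}\label{lem:end}
Suppose that $X$ contains at most two variables of each degree less than $s$. Then $q$ is nonzero on $\rad S(X)$ if and only if $s$ is a power of two and the number $m$ of variables of degree $s$ satisfies $m\equiv2\pmod4$.
\end{lemma}

\begin{proof}
Let $f$ be a non-constant, square-free, homogeneous polynomial with $\tau f=f$, of any degree. Let $d$ be the least degree of a variable occurring in $f$, and suppose that $d<s$. We claim that
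\begin{equation}\label{eq:factor}
f=(x+y)g,
\end{equation}
where $x\ne y$ have degree $d$, and $g$ is $\tau$-invariant and involves only variables of degree greater than $d$.

Write $f=f_0+xf_1+yf_2+xyf_3$, where the $f_i$ involve only variables of degree greater than $d$. (If $x$ is the only variable of degree $d$, take $f_2=f_3=0$.) As $\tau f_i\equiv f_i$ modulo $t^{2d}$, the coefficient of $t^d$ in $\tau f=f$ gives
$$f_1+f_2+(x+y)f_3=0.$$
So $f_3=0$ and $f_1=f_2$, and $f_1\ne0$ by the choice of $d$. All monomials of the $f_i$ have degree divisible by $2d$. Hence $\deg f$ is an odd multiple of $d$, and $f_0=0$. This proves \eqref{eq:factor} with $g=f_1$, which is invariant because $f$ and $x+y$ are.

Now suppose that $f\in S(X)$ involves a variable of degree less than $s$, and apply \eqref{eq:factor}. Then $s/d$ is odd and greater than $1$, so $s$ is not a power of two. Also $0<\deg g<s$, so \eqref{eq:factor} applies to $g$. Thus $f=(x+y)(x'+y')h$, with the three factors in disjoint sets of variables. We get $|f|=4|h|$ and $\lin(f)=0$, so $q(f)=0$.

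If $s$ is not a power of two, this covers every nonzero $f\in S(X)$, and so $q=0$. If $s$ is a power of two, it shows that $S(X)$ consists of the sums of an even number of variables of degree $s$. Then $\rad S(X)$ is zero for odd $m$. For even $m$ it is spanned by the sum of all $m$ variables, on which $q$ takes the value $m/2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:poly}]
Start with $m_1=n$ variables of degree $1$. For $d=1,2,4,\ldots$ in turn, as long as $d<s$, apply Lemma \ref{lem:carry} until at most two variables of degree $d$ remain. From $m_d\ge1$ variables of degree $d$ this creates $m_{2d}=\lfloor(m_d-1)/2\rfloor$ variables of degree $2d$. So $m_{2d}+1=\lfloor (m_d+1)/2\rfloor$, and by induction
$$m_d=\lfloor(n+1)/d\rfloor-1,$$
which is indeed positive for $d\le s$. The final set of variables satisfies the hypothesis of Lemma \ref{lem:end}. Therefore $q$ is nonzero on $\rad S(n,s)$ exactly when $s$ is a power of two and $m_s\equiv2\pmod4$, that is, when $(n,s)$ is special.
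\end{proof}

\subsection{A spanning set}

\noindent The next lemma is the two-row case of James's kernel intersection theorem \cite[Section 17]{James}. It has a short direct proof.

\begin{lemma}\label{lem:span}
For all $n,s\ge0$, the space $S(n,s)$ is spanned by the products
$$(x_{i_1}+x_{j_1})\cdots(x_{i_s}+x_{j_s})$$
in which the $2s$ indices are distinct.
\end{lemma}

\begin{proof}
These products lie in $S(n,s)$, and the case $s=0$ is trivial. Let $s\ge1$ and $f\in S(n,s)$. For an $s$-set $A$, the coefficient of $\prod_{i\in A}x_i$ in $f$ is the value of $f$ at the characteristic vector of $A$. Taking $t=1$, we see that this is also the value at the characteristic vector of the complement of $A$. If $n<2s$, the complement has fewer than $s$ elements, so $f=0$.

For $n\ge2s$ we use induction on $n$. Write $f=x_ng+h$ with $g,h$ independent of $x_n$. Comparing coefficients of $x_n$ in $\tau f=f$ gives $g\in S(n-1,s-1)$, so $g$ is a sum of products of $s-1$ factors as above. Each of these products omits some $x_j$ with $j<n$, since $2s-2<n-1$. Multiply it by $x_n+x_j$ and subtract the result from $f$. When this has been done for each product, the remainder lies in $S(n-1,s)$, and induction applies.
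\end{proof}

\section{Representations in exterior powers}\label{sec:wedge}

\noindent In this section we transfer Proposition \ref{prop:poly} to the groups of types $A$, $C$ and $D$.

\begin{prop}\label{prop:wedge}
\leavevmode
\begin{enumerate}[\normalfont (i)]
\item Let $G=\SL_n$ and $1\le s<n/2$. Then $L(\omega_s+\omega_{n-s})$ is not orthogonal if and only if $(n,s)$ is special.
\item Let $G=\Sp_{2n}$ and $2\le r\le n$, or let $G=\SO_{2n}$ and $2\le r\le n-2$. Then $L(\omega_r)$ is not orthogonal if and only if $r=2s$ with $(n,s)$ special.
\end{enumerate}
\end{prop}

Let $V$ have a symplectic basis $e_{\pm1},\ldots,e_{\pm n}$, with $(e_i,e_{-i})=1$. We regard $\SO_{2n}$ as the identity component of the subgroup of $\Sp_{2n}=\Sp(V)$ preserving the quadratic form $\sum a_ie_i\mapsto\sum_{i>0}a_ia_{-i}$. It contains $\SL_n$, acting naturally on $\langle e_1,\ldots,e_n\rangle$ and dually on $\langle e_{-1},\ldots,e_{-n}\rangle$. In each of the three groups, $T$ is the diagonal torus.

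On $\wedge^rV$ we have the invariant symmetric form
$$b(v_1\wedge\cdots\wedge v_r,\;w_1\wedge\cdots\wedge w_r)=\det\big((v_i,w_j)\big).$$
Call $v_1\wedge\cdots\wedge v_r$ \emph{isotropic} if all $(v_i,v_j)$ are zero, and let $E_r$ be the span of the isotropic wedges. This is an $\Sp(V)$-submodule, on which $b$ is alternating for $r\ge1$.

Put $y_i=e_i\wedge e_{-i}$. For a square-free polynomial $f\in K[x_1,\ldots,x_n]$, write $f(y)$ for its value at $(y_1,\ldots,y_n)$ in the exterior algebra. The map $f\mapsto f(y)$ is injective, and it takes the monomials of degree $s$ to orthonormal vectors of $\wedge^{2s}V$.

\subsection{Construction of a quadratic form}

\begin{lemma}\label{lem:Q}
For $2\le r\le n$ there is an $\Sp(V)$-invariant quadratic form $Q$ on $E_r$ with polarization $b$. If $r=2s$, it satisfies $Q(f(y))=\frac12|f|$ for every square-free polynomial $f$ over $\F_2$ with $f(y)\in E_r$.
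\end{lemma}

\begin{proof}
Suppose that $r$ is even. Let $\mathcal O$ be the ring of Witt vectors of $K$, an integral domain of characteristic zero with $\mathcal O/2\mathcal O=K$ \cite[Chapter II]{Serre}. Lift $V$ to the free $\mathcal O$-module $\tilde V$ with symplectic basis $e_{\pm i}$. The determinant formula defines a form $\tilde b$ on $\wedge^r\tilde V$, which is symmetric because $r$ is even. If $\tilde w$ lifts $w\in E_r$, then $\tilde b(\tilde w,\tilde w)\in2\mathcal O$, and we put
$$Q(w)=\tfrac12\tilde b(\tilde w,\tilde w)\bmod 2.$$
A change of lift alters $\tilde b(\tilde w,\tilde w)$ by an element of $4\mathcal O$. So $Q$ is well defined, and it is a quadratic form with polarization $b$. It is invariant because $\Sp(V)$ is generated by the transvections $v\mapsto v+a(v,u)u$, and these lift to isometries of $\tilde V$. The square-free monomials of degree $s$ in the $y_i$ are also orthonormal for $\tilde b$, which gives $Q(f(y))=\frac12|f|$.

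For odd $r$ we use the usual quadratic form on a tensor product (cf.\ \cite[Proposition 3.4]{SinWillems}; see \cite[Section 8]{GN} for another construction). Both $V$ and $E_{r-1}$ carry alternating forms, so the product form on $V\otimes E_{r-1}$ is alternating. Let $Q'$ be the quadratic form with this polarization which vanishes on the tensor product of two chosen bases. All subspaces $v\otimes E_{r-1}$ and $V\otimes w$ are totally isotropic, so $Q'$ vanishes on every $v\otimes w$. By (Q2) it is invariant. The equivariant map
$$\delta(v_1\wedge\cdots\wedge v_r)=\sum_{i=1}^r v_i\otimes(v_1\wedge\cdots\wedge\widehat{v_i}\wedge\cdots\wedge v_r)$$
takes $E_r$ into $V\otimes E_{r-1}$. By Laplace expansion it pulls the product form back to $rb=b$. So we can take $Q=Q'\circ\delta$.
\end{proof}

\subsection{The zero weight space}

\noindent For $2\le2s\le n$, consider the isotropic wedge
$$w_s=e_1\wedge\cdots\wedge e_s\wedge e_{-(n-s+1)}\wedge\cdots\wedge e_{-n}.$$
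For $\Sp_{2n}$ and $\SL_n$, the spanning vectors that appear in the next proof were found by Jantzen and Korhonen respectively; see \cite[Sections 3.2 and 5.2]{Korhonen}.

\begin{lemma}\label{lem:zero}
Let $G$ be $\SL_n$, $\SO_{2n}$ or $\Sp_{2n}$, and let $W\subseteq E_{2s}$ be the $G$-module generated by $w_s$. Then $f\mapsto f(y)$ is an isometry from $K\otimes_{\F_2}S(n,s)$ onto $W_0$.
\end{lemma}

\begin{proof}
Let $i_1,j_1,\ldots,i_s,j_s\in\{1,\ldots,n\}$ be distinct. Permutation matrices lie in $\SL_n$ in characteristic two, so $W$ contains $\bigwedge_k(e_{i_k}\wedge e_{-j_k})$. Apply the element of $\SL_n$ which adds $e_{j_k}$ to $e_{i_k}$ for every $k$. We find that $W$ contains
$$\bigwedge_{k=1}^s(e_{i_k}+e_{j_k})\wedge(e_{-j_k}+e_{-i_k})=\bigwedge_{k=1}^s\big(y_{i_k}+y_{j_k}+e_{i_k}\wedge e_{-j_k}+e_{j_k}\wedge e_{-i_k}\big),$$
and hence its component of weight zero, which is $\bigwedge_k(y_{i_k}+y_{j_k})$. By Lemma \ref{lem:span}, we have $f(y)\in W_0$ for all $f\in S(n,s)$.

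Conversely, every element of $W_0$ equals $f(y)$ for a square-free $f$ of degree $s$ over $K$. (For $\SL_n$, note that $W$ lies in the span of the basis wedges with $s$ positive and $s$ negative indices.) To see that $\tau f=f$, we collect the usual contraction maps into one map $C:\wedge^{2s}V\to(\wedge V)[t]$, given by
$$C(v_1\wedge\cdots\wedge v_{2s})=\sum_P t^{|P|}\prod_{\{i,j\}\in P}(v_i,v_j)\bigwedge_{k\notin\bigcup P}v_k,$$
where $P$ runs over all sets of disjoint pairs in $\{1,\ldots,2s\}$. The right side is multilinear, and it vanishes if $v_i=v_j$ for some $i\ne j$. Indeed, the terms moved by the transposition $(i\;j)$ then cancel in pairs, while a fixed $P$ either contains $\{i,j\}$ or covers neither index, and contributes zero. So $C$ is well defined.

Now $C$ fixes each isotropic wedge, and therefore each element of $E_{2s}$. On the other hand, it sends $\prod_{i\in A}y_i$ to $\prod_{i\in A}(y_i+t)$ for every $s$-set $A$. So $f(y)\in W_0$ implies $\tau f=f$. This is a system of linear equations over $\F_2$ in the coefficients of $f$, whence $f\in K\otimes S(n,s)$.
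\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:wedge}]
In case (i) put $r=2s$ and $v=w_s$, and in case (ii) put $v=e_1\wedge\cdots\wedge e_r$. Then $v\in E_r$ is a maximal vector whose weight $\lambda$ is the one in the statement. Let $W$ be the $G$-module generated by $v$, equipped with the form $Q$ of Lemma \ref{lem:Q}.

The Weyl group acts on the indices by permutations for $\SL_n$ and by signed permutations for $\Sp_{2n}$. For $\SO_{2n}$ the number of sign changes must be even, which can always be arranged at an index not occurring in $v$. So $W$ contains the wedge $v^-$ obtained from $v$ by negating all indices, and $-\lambda$ is conjugate to $\lambda$. As $b(v,v^-)=1$, Lemma \ref{lem:criterion} applies. Likewise, if $r=2s$, then $v$ and $w_s$ are conjugate, so $w_s$ generates $W$.

If $r$ is odd, then $W_0=0$ and $L(\lambda)$ is orthogonal. If $r=2s$, then by Lemma \ref{lem:zero} the space $\rad(W_0)$ is spanned by the vectors $f(y)$ with $f\in\rad S(n,s)$. The form $Q$ is additive on this space, and $Q(f(y))=\frac12|f|$. By Proposition \ref{prop:poly}, it is nonzero on $\rad(W_0)$ exactly when $(n,s)$ is special.
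\end{proof}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm:A}]
If $r+s\ne n$, then $L(\omega_r+\omega_s)$ is not self-dual, and so it is not orthogonal. If $r+s=n$, apply Proposition \ref{prop:wedge} (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fund}]
\emph{Types $C_l$ and $A_1=C_1$.} An invariant quadratic form on $L(\omega_1)=V$ vanishes at $e_1$ by (Q1). It is then zero, since $\Sp(V)$ is transitive on nonzero vectors. For $r\ge2$, apply Proposition \ref{prop:wedge} (ii).

\emph{Type $B_l$.} Under the exceptional isogeny $B_l\to C_l$ \cite[Theorem 28]{Steinberg}, the module $L(\omega_r)$ pulls back to $L(\omega_r)$ for $r<l$, and to the Frobenius twist of $L(\omega_l)$ for $r=l$. Pulling back along a surjective homomorphism does not change the set of invariant quadratic forms. So the answer is the same as for $C_l$.

\emph{Type $A_l$, $l\ge2$.} Self-duality means that $l+1=2r$, so $r\ge2$. In the standard coordinates, the minuscule weight $\omega_r=\frac12(1,\ldots,1,-1,\ldots,-1)$ has $2r\ge4$ nonzero entries, whereas a root has two. So $L(\omega_r)$ is orthogonal by Lemma \ref{lem:minuscule}.

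\emph{Type $D_l$.} For $2\le r\le l-2$, apply Proposition \ref{prop:wedge} (ii). No exception arises for $l=4,5$, since $(4,1)$ and $(5,1)$ are not special. The weights $\omega_1$, $\omega_{l-1}$, $\omega_l$ are minuscule and have $1$, $l$, $l$ nonzero coordinates, whereas a root has two. By Lemma \ref{lem:minuscule}, the corresponding modules are orthogonal whenever they are self-dual. This agrees with the statement: if $l\ge6$ and $2s\in\{l-1,l\}$, then $s\ge3$ and $l+1\le2s+2<3s$, so $(l,s)$ is not special.
\end{proof}

\section{Application to the symmetric group}\label{sec:sym}

\noindent We finish by recovering the theorem of Gow and Quill. It is governed by the same congruence as Theorems \ref{thm:fund} and \ref{thm:A} because all three are questions about the form $q$ on $S(n,s)$.

\begin{cor}[\cite{GowQuill}]
Let $n>2s\ge2$. The irreducible module $D^{(n-s,s)}$ of the symmetric group $\Sigma_n$ over $K$ is orthogonal if and only if $(n,s)$ is not special.
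\end{cor}

\begin{proof}
By Lemma \ref{lem:span}, the space $S=K\otimes S(n,s)$ is the Specht module $S^{(n-s,s)}$ with its usual bilinear form. Its unique maximal submodule is $\rad S$, and $S/\rad S=D^{(n-s,s)}$ is nontrivial \cite[Sections 4 and 11]{James}. The form $q$ extends to an invariant quadratic form $Q$ on $S$ with polarization $\langle-,-\rangle$.

If $Q$ vanishes on $\rad S$, then $D^{(n-s,s)}$ is orthogonal. Conversely, let $Q'$ be a nonzero invariant quadratic form on $D^{(n-s,s)}$, regarded as a form on $S$. By Schur's lemma, $Q'-cQ$ has zero polarization for some $c\in K$, so it is the square of an invariant linear form. Since $S$ has no trivial quotient, $Q'=cQ$, and $Q$ vanishes on $\rad S$. Now apply Proposition \ref{prop:poly}.
\end{proof}

\end{document}
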